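\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\hoCom}{\mathsf{hoCom}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title{A short proof of the relative (non-)formality\\ of the little cubes operads}
\author{Claude}
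\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Turchin and Willwacher that, in characteristic zero, the inclusion $E_n\to E_{n+k}$ fails to be formal exactly when $k=1$. For $k\geq 2$ we deduce it from the statement that each $E_n$ is formal, by an Eckmann--Hilton argument. For $k=1$ we reduce it to counting the orderings of three points on a line. No graph complexes, integrals or spectral sequences are used.
\end{abstract}

\maketitle

\section{Introduction}
Let $\calC_n$ be the little $n$-cubes operad, without operations of arity zero, and let $E_n$ be its operad of chains over a field $\K$ of characteristic zero. Multiplying each little cube by $[0,1]^k$ defines an operad map $\iota\colon E_n\to E_{n+k}$. Write $\e_n=H(E_n)$. For $k\geq 1$ the map $H(\iota)$ preserves the product and kills the bracket, so it factors through the commutative operad:
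\begin{equation}\label{equ:Hiota}
 \e_n\to\Com\to\e_{n+k}.
\end{equation}
Two operad maps are \emph{quasi-isomorphic} if a zigzag of commutative squares leads from one to the other, with quasi-isomorphisms between the sources and between the targets. A map $f$ is \emph{formal} if it is quasi-isomorphic to $H(f)$.

We give a new proof of the following result, due for $\K=\R$ to V.~Turchin and T.~Willwacher \cite[Theorem~1]{TW}.

\begin{thm}\label{thm:main}
Let $n\geq 1$. The map $\iota\colon E_n\to E_{n+k}$ is formal over $\K$ if $k\geq 2$, and it is not formal over $\K$ if $k=1$.
\end{thm}

The range $k>n$ is due to P.~Lambrechts and I.~Voli\'c \cite{LV}. Both \cite{LV} and \cite{TW} work inside M.~Kontsevich's proof of the formality of $E_n$ \cite{K}, with its graph operads and fiber integrals of semi-algebraic forms. For $k=1$, the argument of \cite{TW} evaluates the integral of the tripod graph and then shows that a spectral sequence for the deformation complex of $\iota$ does not degenerate.

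Two other proofs for $k\geq 2$ have appeared since, both over $\Q$. B.~Fresse and Willwacher \cite{FW} use obstruction theory for Hopf cooperads together with graph homology. P.~Boavida de Brito and G.~Horel \cite{BH} use an action of the Grothendieck--Teichm\"uller group, built from an additivity theorem for completed configuration categories. Their proof is the closest to ours, in that it also exploits the splitting $\R^{n+k}=\R^n\times\R^k$. In codimension one, Fresse, Turchin and Willwacher \cite{FTW} separate $\iota$ from the trivial map by describing the rational mapping space through hairy graphs.

Our proof for $k\geq 2$ starts from the observation that the two composites
\[
 \calC_n\times\calC_k\to\calC_n\to\calC_{n+k}
 \qquad\text{and}\qquad
 \calC_n\times\calC_k\to\calC_k\to\calC_{n+k}
\]
agree in the homotopy category of operads. Hence $\iota$ factors through $\Com$ as soon as there is a map $\Com\to E_k$, and the formality of $E_k$ provides one. A degree count then identifies this factorization with \eqref{equ:Hiota}. The only deep input is the formality of the individual operads $E_n$, which \cite{TW} also takes as known. We use its statement and nothing from its proof.

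For $k=1$ we do not need even that. A factorization through $\Com$ would give symmetric null-homotopies of the bracket and of the Jacobi homotopy. The Leibniz rule relates the two in arity four. Intersecting this relation with the vertically aligned configurations gives a contradiction, because the six orderings of three points are not evenly distributed over the four possible positions of two of them relative to the third. Willwacher already noted in \cite{W} that the obstruction lies in arity four. Explicit chain level obstructions were used for the Swiss Cheese operads by M.~Livernet \cite{livernet} and by N.~Idrissi and R.~V.~Vieira \cite{IV}.

This note concerns Theorem~\ref{thm:main} only. We do not treat its Hopf and unitary variants, or the algebraic Cerf lemma of \cite{TW}.

\section{Notation and prerequisites}
Complexes are $\mathbb Z$-graded, with differential $\partial$ of degree $-1$, and the Koszul sign rule applies. Operads have no operations of arity zero.\footnote{These conventions do not affect Theorem~\ref{thm:main}, since any zigzag can be truncated to positive arities and non-negative degrees.} Products and tensor products of operads are taken aritywise. We write $C(-)$ for normalized singular chains, so that $E_n=C(\calC_n)$ is an operad through the shuffle map. We write $\hoCom$ for the Koszul resolution of $\Com$, which governs $C_\infty$-algebras. The augmentations $E_n\to\Com$ and $\hoCom\to\Com$ are both denoted by $\epsilon$.

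\subsection{The little cubes operads}
The operad $\e_1$ is the associative operad. For $n\geq 2$ the operad $\e_n$ is the Poisson operad with a commutative product and a bracket of degree $n-1$ \cite{Cohen}. Thus $\e_n(r)$ is the direct sum, over the partitions of $\{x_1,\dots,x_r\}$, of the spaces of products of multilinear Lie words on the blocks. For $n=1$ the bracket will mean the commutator. For every $n\geq 1$ the product $m$ and the bracket $b\neq 0$ satisfy
\begin{equation}\label{equ:relations}
 b\cdot(12)=(-1)^n b,\qquad
 b\circ_2 m=m\circ_1 b+(m\circ_2 b)\cdot(12),\qquad
 (b\circ_1 b)\cdot(1+\tau+\tau^2)=0,
\end{equation}
where $\tau\in\bbS_3$ is a $3$-cycle. The following theorem is used only in Section~\ref{sec:formal}.

\begin{thm*}[Formality of $E_n$]
For every $n\geq 1$ the operads $E_n$ and $\e_n$ are connected by a zigzag of quasi-isomorphisms.
\end{thm*}

This is clear for $n=1$. It is due to D.~Tamarkin \cite{Tamarkin} for $n=2$, and to Kontsevich \cite{K,LV} for all $n$ over $\R$. For $\Q$, and hence for any $\K$, see \cite{GNPR} or \cite[Theorem~B$'$]{FW}. After composing with an automorphism of $\e_n$ we may assume that the zigzag induces the identity on homology.

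\subsection{A homotopy theoretic lemma}
Dg operads form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections \cite{Hinich}. Let $\Ho$ be its homotopy category. All operads are fibrant. Cofibrations are injective, being retracts of free extensions. The homotopy extension property reads as follows: if $i\colon P\to Q$ is a cofibration of cofibrant operads and $g\colon P\to A$ is an operad map, then any morphism $Q\to A$ of $\Ho$ extending the class of $g$ is represented by an operad map $\psi$ with $\psi i=g$.

\begin{lemma}\label{lem:rectify}
Let $f\colon A_0\to A_1$ be a map of dg operads.
\begin{enumerate}
\item[(a)] A map $f'\colon A_0'\to A_1'$ is quasi-isomorphic to $f$ if and only if $f$ and $f'$ are isomorphic as arrows of $\Ho$.
\item[(b)] If $f$ factors through $\Com$ in $\Ho$, then there are dg operads $P\subset Q$ with $H(Q)\cong\Com$, a quasi-isomorphism $\phi\colon P\to A_0$, and a map $\psi\colon Q\to A_1$ with $\psi|_P=f\phi$.
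\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi\colon P\to A_0$ be a cofibrant resolution.

(a) Only the ``if'' part needs proof. Factor $f\phi$ as a cofibration $i\colon P\to Q$ followed by a quasi-isomorphism $Q\to A_1$. The given isomorphisms are represented by quasi-isomorphisms $\phi'\colon P\to A_0'$ and $\psi'\colon Q\to A_1'$. By homotopy extension we may arrange that $\psi' i=f'\phi'$. Then $i$ is quasi-isomorphic to both $f$ and $f'$.

(b) Represent the morphism $A_0\to\Com$ by a map $P\to\Com$, and factor this map as a cofibration $P\to Q$ followed by a quasi-isomorphism. Homotopy extension gives $\psi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $k\geq 2$}\label{sec:formal}
We need two lemmas. The first is a form of the Eckmann--Hilton argument \cite{EH}. The device of comparing two operads through the projections of their product is J.~P.~May's \cite{May}. Let $\iota'\colon\calC_k\to\calC_{n+k}$ be the inclusion that uses the last $k$ coordinates.

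\begin{lemma}\label{lem:EH}
The maps $\iota\circ\pr_1$ and $\iota'\circ\pr_2$ induce the same morphism $C(\calC_n\times\calC_k)\to E_{n+k}$ in $\Ho$.
\end{lemma}
\begin{proof}
Let $\calD_k\supset\calC_k$ be the operad of little $k$-cubes that are allowed to overlap. Each space $\calD_k(r)=\calC_k(1)^r$ is convex. There is an operad map
\[
 \kappa\colon\calC_n\times\calD_k\to\calC_{n+k},\qquad
 \bigl((c_1,\dots,c_r),(d_1,\dots,d_r)\bigr)\mapsto(c_1\times d_1,\dots,c_r\times d_r),
\]
because the $c_i\times d_i$ have disjoint interiors whenever the $c_i$ do. The projection $\pr_1\colon\calC_n\times\calD_k\to\calC_n$ is a weak equivalence. It has the operadic section $\sigma(c)=(c,(\id,\dots,\id))$, and $\kappa\sigma=\iota$. On chains $\sigma$ is therefore inverse to $\pr_1$ in $\Ho$, and $\kappa=\kappa\sigma\,\pr_1=\iota\,\pr_1$ there. In particular the restriction of $\kappa$ to $\calC_n\times\calC_k$ equals $\iota\,\pr_1$ in $\Ho$. The same argument with $\calD_n\times\calC_k$ shows that this restriction equals $\iota'\,\pr_2$.
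\end{proof}

The second lemma is standard obstruction theory. The vanishing line in its proof is familiar from the study of spaces of long knots, see e.g.\ \cite{Sinha}.

\begin{lemma}\label{lem:rigid}
For $N\geq 3$, the inclusion is the only morphism $\Com\to\e_N$ in $\Ho$ that preserves the product on homology.
\end{lemma}
\begin{proof}
For $w\geq 1$ let $V_w^r\subset\e_N(r)$ be the span of the monomials with $w$ brackets. Then $V_w^\bullet$ is a cosimplicial vector space, whose codegeneracies set one variable equal to $1$ and whose differential is the Hochschild differential
\[
 p\mapsto x_1\,p(x_2,\dots,x_{r+1})+\sum_{i=1}^r(-1)^i p(\dots,x_ix_{i+1},\dots)+(-1)^{r+1}p(x_1,\dots,x_r)\,x_{r+1}.
\]
The common kernel of the codegeneracies is spanned by the monomials in which every variable lies inside a bracket, and these exist only for $r\leq 2w$. By normalization, $H^r(V_w^\bullet)=0$ for $r>2w$. The Harrison subcomplex, formed by the cochains that vanish on shuffles, is split off from the Hochschild complex by idempotents in $\Q[\bbS_r]$ that commute with the differential \cite{Barr}. So its cohomology also vanishes for $r>2w$.

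Operad maps $\hoCom\to\e_N$ are the Maurer--Cartan elements $\alpha=\alpha_2+\alpha_3+\cdots$ of the convolution Lie algebra $\g=\prod_{r\geq 2}\g(r)$, see \cite[Sections 6.4, 6.5 and 13.1]{lodayval}. Here $\g(r)\subset\e_N(r)$ is the space of Harrison cochains, with degrees lowered by $r-1$, and the differential of $\g$ is zero. In our case $\alpha_2$ is the product, and $[\alpha_2,-]$ is the Hochschild differential up to sign.

Suppose that $\alpha_r$ is the first non-zero term after $\alpha_2$. The equation $[\alpha,\alpha]=0$ gives $[\alpha_2,\alpha_r]=0$. As an element of $\e_N(r)$, the term $\alpha_r$ has degree $r-2$, so it lies in $V_w^r$ with
\[
 2w\leq(N-1)w=r-2.
\]
Hence $\alpha_r=[\alpha_2,\xi_r]$ for some $\xi_r\in\g(r-1)$ of degree zero, and $e^{\ad\xi_r}\alpha$ agrees with $\alpha_2$ in arities $\leq r$. We iterate this step. The Baker--Campbell--Hausdorff product of the $\xi_r$ converges aritywise to an element $\xi$ with $e^{\ad\xi}\alpha=\alpha_2$. The Maurer--Cartan element $e^{t\ad\xi}\alpha-dt\,\xi$ defines a map from $\hoCom$ to the path object $\K[t,dt]\otimes\e_N$. It is a homotopy from $\alpha$ to $\alpha_2$, and $\alpha_2$ represents the inclusion.
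\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\geq 2$]
Since $k\geq 2$ we have $\Com\subset\e_k$. As $E_k$ is formal, this inclusion lifts to a map $s\colon\hoCom\to E_k$ with $\epsilon s=\epsilon$. Let $\theta$ be the composite
\[
 E_n\otimes\hoCom\xrightarrow{1\otimes s}E_n\otimes E_k\longrightarrow C(\calC_n\times\calC_k),
\]
where the second arrow is the shuffle map. Then $\pr_1\theta=1\otimes\epsilon$ is a quasi-isomorphism, and $\pr_2\theta=s\circ(\epsilon\otimes 1)$. By Lemma~\ref{lem:EH}, the class of $\iota$ in $\Ho$ is therefore
\[
 E_n\xleftarrow[\simeq]{\ 1\otimes\epsilon\ }E_n\otimes\hoCom\xrightarrow{\ \epsilon\otimes 1\ }\hoCom\xrightarrow{\ \iota' s\ }E_{n+k}.
\]
By the formality of $E_n$ and $E_{n+k}$, the arrow $\iota$ is thus isomorphic in $\Ho$ to a composite $\e_n\to\Com\to\e_{n+k}$ of two morphisms that preserve the product on homology. The first is determined by its effect on $H_0$, because $\e_n$ has a cofibrant resolution in non-negative degrees. So it is the usual projection. The second is the inclusion by Lemma~\ref{lem:rigid}, since $n+k\geq 3$. The composite is therefore \eqref{equ:Hiota}, and $\iota$ is formal by Lemma~\ref{lem:rectify}(a).
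\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $k=1$}
By \eqref{equ:Hiota} and Lemma~\ref{lem:rectify}(a), it is enough to show the following.

\begin{prop}\label{prop:nofactor}
The map $\iota\colon E_n\to E_{n+1}$ does not factor through $\Com$ in $\Ho$.
\end{prop}

Suppose that it does. Lemma~\ref{lem:rectify}(b) gives operads $P\subset Q$ with $H(Q)\cong\Com$, a quasi-isomorphism $\phi\colon P\to E_n$, and a map $\psi\colon Q\to E_{n+1}$ extending $\iota\phi$. We first derive a relation in $Q(4)$, and then show that it cannot hold in $E_{n+1}(4)$.

\subsection{A relation in arity four}
Call $q\in Q(r)$ \emph{symmetric} if $q\cdot\sigma=\sgn(\sigma)^n q$ for all $\sigma\in\bbS_r$. Choose cycles $m,b\in P(2)$ representing the product and the bracket, with $b$ symmetric. For $q\in Q(2)$ put
\[
 \lambda(q)=q\circ_2 m-m\circ_1 q-(m\circ_2 q)\cdot(12).
\]
There are elements $\ell,j\in P(3)$, $B\in Q(2)$ and $L,J\in Q(3)$ such that
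\begin{equation}\label{equ:chains}
 \partial B=b,\qquad
 \partial\ell=\lambda(b),\qquad
 \partial L=\lambda(B)-\ell,\qquad
 \partial J=(b\circ_1 B)\cdot(1+\tau+\tau^2)+j.
\end{equation}
Indeed, the class of $b$ vanishes in $H(Q)\cong\Com$, by degree if $n\geq 2$ and by antisymmetry if $n=1$. This gives $B$. The Leibniz rule in \eqref{equ:relations} gives $\ell$. The Jacobi identity gives a $j$ for which the last right-hand side is a cycle. Finally $L$ and $J$ exist because $Q$ has no homology in positive degrees. By averaging we take $B$, $j$ and $J$ to be symmetric. The degrees of $B$, $\ell$, $L$ and $J$ are $n$, $n$, $n+1$ and $2n$.

For $r\geq 2$ let $U(r)\subset Q(r)$ be spanned by the elements $(p\circ_i q)\cdot\sigma$, where $p\in P$ has arity at least two, $q\in Q$ and $\sigma\in\bbS_r$. This is a subcomplex containing $P(r)$, and $\partial B\in U(2)$, $\partial J\in U(3)$. Let $M\in Q(4)$ be the composite $m\circ(B,B)$, labelled so that the first $B$ has inputs $1,3$ and the second has inputs $2,4$.

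\begin{lemma}\label{lem:relation}
For suitable signs, $\ J\circ_3 m\pm M\pm M\cdot(12)\in U(4)+\partial Q(4)$.
\end{lemma}
\begin{proof}
To keep track of signs we compute in the free $Q$-algebra $A$ on closed generators $x,y,z$ of degrees $-n,0,0$. The chain map $\ev\colon Q(4)\to A$, $q\mapsto q(x,x,y,z)$, is injective on the $(-1)^n$-eigenspace of $(12)$ and zero on the other eigenspace.

Put $w=B(x,x)$ and consider the operators
\[
 D=b(x,-),\qquad \beta=B(x,-),\qquad \gamma=J(x,x,-),\qquad \eta=\ell(x,-,-),\qquad \Theta=L(x,-,-)
\]
on $A$, of degrees $-1,0,0,0,1$. For a unary operator $T$ write $\widehat T=T\otimes 1+1\otimes T$ and $\delta T=T\circ m-m\circ\widehat T$. Then $\delta$ commutes with $\partial$, and $\lambda(q)(u,-,-)=\delta(q(u,-))$ for $u\in A$. The equations \eqref{equ:chains} give
\[
 \partial\beta=D,\qquad \partial\eta=\delta D,\qquad \partial\Theta=\delta\beta-\eta,\qquad
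 \partial\gamma=2D\beta+b(w,-)+j(x,x,-).
\]
For the last one, note that $q(u,x)=(-1)^{n+n|u|}q(x,u)$ for $q=b,B$. So the two non-trivial cyclic permutations of $b(B(x,x),u)$, namely $(-1)^{n(n+|u|)}b(B(x,u),x)$ and $b(B(u,x),x)$, both equal $D\beta(u)$.

Expanding the definition of $\delta$ shows that
\[
 \delta(D\beta)=D\circ\delta\beta+\delta D\circ\widehat\beta+m\circ(D\otimes\beta+\beta\otimes D).
\]
It follows that the binary operator
\[
 Z=\delta\gamma-2\,m\circ(\beta\otimes\beta)+2D\circ\Theta-2\eta\circ\widehat\beta-\ell(w,-,-)
\]
has boundary
\[
 \partial Z=\delta\bigl(j(x,x,-)\bigr)+2D\circ\eta-2\eta\circ\widehat D-(-1)^n\ell\bigl(b(x,x),-,-\bigr),
\]
which involves only operations from $P$. Now evaluate $Z$ on $y\otimes z$. The term $\gamma\circ m$ gives $\ev(J\circ_3 m)$, and $m\circ(\beta\otimes\beta)$ gives $\pm\ev(M)$. The remaining terms come from $m\circ_i J$, $b\circ_2 L$ and $\ell\circ_i B$, which lie in $U(4)$. Projecting to the eigenspace on which $\ev$ is injective, we find $R\in U(4)$ such that
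\[
 \zeta=J\circ_3 m\pm\bigl(M+(-1)^nM\cdot(12)\bigr)+R\qquad\text{satisfies}\qquad\partial\zeta\in P(4).
\]

The cycle $\partial\zeta$ has degree $2n-1>0$, and each monomial of positive degree in $\e_n(4)$ contains an innermost bracket. Hence $\partial\zeta$ is homologous in $P(4)$ to a sum of terms $(p\circ_i b)\cdot\sigma$ with $p\in P(3)$ a cycle. Since $p\circ_i b=\pm\partial(p\circ_i B)$, we get $\partial\zeta\in\partial U(4)$. After changing $R$, the element $\zeta$ is thus a cycle of degree $2n>0$ in $Q(4)$, and so it is a boundary.
\end{proof}

\subsection{Vertically aligned configurations}
Write $\R^{n+1}=\R^n\times\R$, and call the two factors horizontal and vertical. For an open set $O\subset(\R^{n+1})^s$, let $O^v\subset O$ consist of the tuples of vertical vectors, and let $\underline O$ denote the pair $(O,O\setminus O^v)$. By the Thom isomorphism, $H_{ns}(\underline O)$ has a basis indexed by the components of $O^v$, given by small horizontal discs. For $S=\R^{n+1}\setminus\{0\}$ the two vertical rays give
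\[
 W:=H_n(\underline S)=\K e_+\oplus\K e_-,\qquad H_{2n}(\underline{S\times S})=W\otimes W.
\]

Let $X_r=\calC_{n+1}(r)$. Call a cube of a configuration \emph{isolated} if the interior of its projection to $\R^n$ is disjoint from those of all the other cubes. Let $Y_r\subset X_r$ consist of the configurations with an isolated cube. In a configuration coming from $\calC_n$ all cubes are isolated, and an insertion into one of them leaves the others isolated. Hence
\begin{equation}\label{equ:UY}
 \psi(U(r))\subset C(Y_r).
\end{equation}

Let $\bar c_i$ be the center of the $i$-th cube, and let $d_{ij}=\bar c_i-\bar c_j\in S$. This vector is not vertical if the $i$-th or the $j$-th cube is isolated. So we have maps of pairs
\begin{gather*}
 d_{12}\colon(X_2,Y_2)\to\underline S,\\
 \rho=(d_{13},d_{23})\colon(X_3,Y_3)\to\underline{S\times S},\qquad
 \pi=(d_{13},d_{24})\colon(X_4,Y_4)\to\underline{S\times S}.
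\end{gather*}
By \eqref{equ:UY} the chains $\psi(B)$ and $\psi(J)$ are relative cycles. They define classes
\[
 \langle B\rangle=(d_{12})_*[\psi(B)]\in W,\qquad \langle J\rangle=\rho_*[\psi(J)]\in W\otimes W.
\]

\begin{lemma}\label{lem:product}
We have $\langle J\rangle=\pm\langle B\rangle\otimes\langle B\rangle$.
\end{lemma}
\begin{proof}
Apply $\pi_*\psi$ to Lemma~\ref{lem:relation} and pass to $H_{2n}(\underline{S\times S})$. By \eqref{equ:UY} the subspace $U(4)+\partial Q(4)$ contributes zero, so it remains to identify the three terms. The chain $\psi(m)$ is a linear combination of points of $\iota(\calC_n(2))$ with coefficients summing to $1$. We compute with one such point $m_0$; the results will not depend on it.

For $c\in X_3$ we have $\pi(c\circ_3 m_0)=(\bar c_1-v',\,\bar c_2-v'')$, where $v'$ and $v''$ are the centers of the two cubes inserted into $c_3$. Slide $v'$ and $v''$ linearly to $\bar c_3$. They stay in the interior of $c_3$, so this is a homotopy of maps of pairs $(X_3,Y_3)\to\underline{S\times S}$, and it ends at $\rho$. Thus $J\circ_3 m$ contributes $\langle J\rangle$.

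Next insert $c,c'\in X_2$ into $m_0$, with the labels used in $M$. The map $\pi$ sends the result to $(\Lambda\,d_{12}(c),\Lambda'd_{12}(c'))$ for two fixed positive diagonal matrices $\Lambda,\Lambda'$. These act trivially on $W$, so $M$ contributes $\pm\langle B\rangle\otimes\langle B\rangle$.

With the labels used in $M\cdot(12)$, the cubes $1$ and $3$ lie in different cubes of $m_0$. Then $d_{13}$ is never vertical, and this term contributes zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nofactor}]
The boundary of $\langle B\rangle$ is the image of the bracket under the homotopy equivalence $d_{12}\iota\colon\calC_n(2)\to(\R^n\setminus\{0\})\times\R$. Hence $\langle B\rangle\neq 0$. The transposition $(12)$ acts on $S$ by $-1$ and exchanges the two vertical rays. Since $B$ is symmetric, $\langle B\rangle=a(e_+\pm e_-)$ with $a\neq 0$. By Lemma~\ref{lem:product}, all four coefficients of $\langle J\rangle$ are equal to $\pm a^2$.

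On the other hand, $\rho$ factors through the open subset
\[
 F=\{(u,v)\in S\times S: u\neq v\},
\]
which is the space of three distinct points in $\R^{n+1}$ modulo translations. The map $X_3\to F$ is $\bbS_3$-equivariant. The set $F^v$ has six components, one for each ordering of three points on a vertical line, and $\bbS_3$ permutes them transitively. So $\bbS_3$ permutes the six basis elements of $H_{2n}(\underline F)$ transitively, up to signs. Since $J$ is symmetric, all six coefficients of its class in $H_{2n}(\underline F)$ are equal to $\pm t$, for a single $t\in\K$.

The inclusion $F\subset S\times S$ sends the basis element of a component of $F^v$ to that of the component of $(S\times S)^v$ containing it. Exactly one ordering has $1$ above $3$ and $2$ below $3$, while exactly two have both $1$ and $2$ above $3$. Hence the coefficient of $e_+\otimes e_-$ in $\langle J\rangle$ is $\pm t$, and that of $e_+\otimes e_+$ is $0$ or $\pm 2t$. In characteristic zero these cannot both be equal to $\pm a^2\neq 0$. This contradiction proves the proposition, and with it Theorem~\ref{thm:main}.
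\end{proof}

\begin{rem}
The hypothesis $k=1$ is used only to count components. In codimension $k\geq 2$ the sets $S^v$ and $F^v$ are connected, and the relation of Lemma~\ref{lem:product} is no obstruction.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Barr} Michael Barr.
\newblock Harrison homology, Hochschild homology and triples.
\newblock {\em J. Algebra} 8 (1968), 314--323.

\bibitem{BH} Pedro Boavida de Brito and Geoffroy Horel.
\newblock On the formality of the little disks operad in positive characteristic.
\newblock {\em J. Lond. Math. Soc.} 104 (2021). arXiv:1903.09191.

\bibitem{Cohen} Frederick R. Cohen.
\newblock The homology of $\mathcal C_{n+1}$-spaces, $n\geq 0$.
\newblock In {\em The homology of iterated loop spaces}, Lecture Notes in Mathematics 533, 207--351. Springer, 1976.

\bibitem{EH} Beno Eckmann and Peter Hilton.
\newblock Group-like structures in general categories I.
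\newblock {\em Math. Ann.} 145 (1962), 227--255.

\bibitem{FTW} Benoit Fresse, Victor Turchin, and Thomas Willwacher.
\newblock The rational homotopy of mapping spaces of $E_n$ operads.
\newblock arXiv:1703.06123.

\bibitem{FW} Benoit Fresse and Thomas Willwacher.
\newblock The intrinsic formality of $E_n$-operads.
\newblock {\em J. Eur. Math. Soc.} 22 (2020). arXiv:1503.08699.

\bibitem{GNPR} Francisco Guill\'en Santos, Vicente Navarro, Pere Pascual, and Agust\'i Roig.
\newblock Moduli spaces and formal operads.
\newblock {\em Duke Math. J.} 129 (2005), 291--335.

\bibitem{Hinich} Vladimir Hinich.
\newblock Homological algebra of homotopy algebras.
\newblock {\em Comm. Algebra} 25 (1997), 3291--3323. Erratum: arXiv:math/0309453.

\bibitem{IV} Najib Idrissi and Renato Vasconcellos Vieira.
\newblock Non-formality of Voronov's Swiss-Cheese operads.
\newblock arXiv:2303.16979.

\bibitem{K} Maxim Kontsevich.
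\newblock Operads and motives in deformation quantization.
\newblock {\em Lett. Math. Phys.} 48 (1999), 35--72.

\bibitem{LV} Pascal Lambrechts and Ismar Voli\'c.
\newblock Formality of the little $N$-disks operad.
\newblock {\em Mem. Amer. Math. Soc.} 230 (2014), no. 1079.

\bibitem{livernet} Muriel Livernet.
\newblock Non-formality of the Swiss-Cheese operad.
\newblock {\em J. Topol.} 8 (2015). arXiv:1404.2484.

\bibitem{lodayval} Jean-Louis Loday and Bruno Vallette.
\newblock {\em Algebraic Operads}.
\newblock Grundlehren der mathematischen Wissenschaften 346. Springer, 2012.

\bibitem{May} J. Peter May.
\newblock {\em The geometry of iterated loop spaces}.
\newblock Lecture Notes in Mathematics 271. Springer, 1972.

\bibitem{Sinha} Dev Sinha.
\newblock Operads and knot spaces.
\newblock {\em J. Amer. Math. Soc.} 19 (2006), 461--486.

\bibitem{Tamarkin} Dmitry Tamarkin.
\newblock Formality of chain operad of little discs.
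\newblock {\em Lett. Math. Phys.} 66 (2003), 65--72.

\bibitem{TW} Victor Turchin and Thomas Willwacher.
\newblock Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma.
\newblock {\em Amer. J. Math.} 140 (2018), 277--316. arXiv:1409.0163.

\bibitem{W} Thomas Willwacher.
\newblock (Non-)formality of the extended Swiss Cheese operads.
\newblock arXiv:1706.02945.

\end{thebibliography}

\end{document}
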